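\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf COUNTING COINS IN MIS\`ERE PLAY: A SHORT PROOF FOR THE MIS\`ERE MONOID OF CANONICAL NUMBERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\section*{Abstract}
Milley and Renault proved that the mis\`ere monoid of normal-play canonical-form numbers is the group of integers, and that the same is true for dead ends. We give one short proof of both statements. It rests on reading a positive number as a pile of binary coins, in which Left discards the smallest coin and Right doubles it. The same picture gives short proofs of their theorems on the invertibility and the partial order of numbers in the dead-ending universe. The proofs assume no result from mis\`ere theory.

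\section*{Keywords}
Combinatorial game; Mis\`ere monoid; Dead-ending; Dyadic rational; Binary expansion.

\section{Introduction}
Under normal play, the winner of a sum of numbers is found by adding their values. Under mis\`ere play, where a player with no move wins, values no longer decide the matter. The sums $\frac12-\frac12$ and $\frac12+\frac12-1$ both have value zero, yet the first is won by whoever starts and the second is always won by Right. What should be added instead? Milley and Renault \cite{MR} answered this question as part of their study of the following class of games.

\begin{defn}
A game is a {\em left end} if Left has no move in it, and a {\em dead left end} if she has no move in any of its followers.\footnote{The {\em followers} of a game are the game itself and the followers of its options.} Right ends and dead right ends are defined likewise. A game is {\em dead-ending} if all the ends among its followers are dead, and $\cE$ denotes the set of such games.
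\end{defn}

The main theorem of \cite{MR} states that sums of numbers, like sums of dead ends, have mis\`ere monoid $(\mathbb{Z},+)$. Two further theorems show that these games are invertible modulo $\cE$ and determine the partial order of numbers modulo $\cE$. We prove all three in full, as Theorems \ref{monoid}, \ref{inverse} and \ref{order}.

The original proof for numbers passes through a case analysis modulo $4$, an induction on single numbers, and an induction on sums (results 12--14 of \cite{MR}, in the numbering of the arXiv version). Dead ends are handled separately, by way of invertibility and dominated options (results 4--8 and 10). Here an observation about binary expansions replaces the first two steps, and one strategy then handles numbers and dead ends together. Modulo $\cE$, the original needs five more inductive arguments (results 17, 18 and 21--23) and a theorem imported from \cite{DRSS}. We need one induction, a reply for Left with two cases, and one test game.

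\subsection{Mis\`ere background}
All games have finitely many followers and no infinite play. We write $G^L$ and $G^R$ for typical options of Left (she) and Right (he), $0$ for the game with no options, and $\ol{G}$ for the {\em conjugate} of $G$, in which the players exchange roles. The mis\`ere outcome $o^-(G)$ is $\cL^-$, $\cR^-$, $\cN^-$ or $\cP^-$ according as the winner is Left, Right, the first player or the second player. Outcomes are ordered by $\cL^->\cN^->\cR^-$ and $\cL^->\cP^->\cR^-$.

Following Plambeck and Siegel \cite{PS}, games are compared relative to a set $\cU$:
$$G\geqq H \ (\text{mod } \cU) \quad\text{if}\quad o^-(G+X)\geq o^-(H+X) \text{ for all } X\in\cU.$$
We write $G\equiv H$ (mod $\cU$) when the inequality holds in both directions. If $\cU$ is closed under disjunctive sum, then a game of $\cU$ may be added to both sides of either relation. The equivalence classes of $\cU$, labelled by their outcomes, then form the {\em mis\`ere monoid} $\mathscr{M}_\cU$. The {\em closure} of a set of games consists of all finite sums of its members.

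A {\em number} is the normal-play canonical form $\bs{a}$ of a dyadic rational $a$. Thus $\bs{0}=0$, the number $\bs{-a}$ is $\ol{\bs{a}}$, and the positive numbers are
$$\bs{n}=\{\bs{n-1}\mid\cdot\}, \qquad
\frac{\bs m}{\bs{2^j}}=\left\{\frac{\bs{m-1}}{\bs{2^j}}\;\middle|\;\frac{\bs{m+1}}{\bs{2^j}}\right\},$$
where $n,m,j\geq 1$ and $m$ is odd. The values of the options of $\bs a$ are written $a^L$ and $a^R$. We use one fact about normal play, and only in Theorem \ref{order}: Left wins $\bs a+\ol{\bs b}$ moving second if and only if $a\geq b$ \cite{ONAG}.

The set $\cE$ is closed under followers and conjugation by definition. It is closed under sums because a sum is a left (right) end exactly when both summands are. It contains the dead ends, and it contains the numbers, since the only ends among these are the integers.

Integer-valued counts have appeared several times in mis\`ere theory. Siegel \cite{Siegel} and Allen \cite{Allen} showed that the sums of $\bs 1$ and $\ol{\bs 1}$ have monoid $\mathbb{Z}$, and Stewart \cite{Stewart} solved mis\`ere red-blue {\sc hackenbush} by counting grounded edges. The count used below, and the idea of racing to reduce it, are due to Milley and Renault \cite{MR}. Renault \cite{Renault} later characterized the universes with this monoid by conditions on how a count changes with each move, and showed that a sum of two such universes is another. The two steps in our proof of Lemma \ref{outcome} are conditions of that kind. Invertibility is now known in much greater generality, by longer arguments \cite{MR2,DMM}. The binary reading of a number goes back to Berlekamp's rule for {\sc hackenbush} strings \cite{WW} and Conway's sign expansions \cite{ONAG}; our contribution is to use it to shorten the mis\`ere proofs.

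Section 2 introduces the coins, and Section 3 completes the proof of the main theorem. Section 4 treats invertibility and order modulo $\cE$, and Section 5 raises a question about longer sums.

\section{Preliminary results}
As in \cite{MR}, the {\em left-length} $l(A)$ of a non-negative number or a dead right end $A$ is the least number of consecutive Left moves that take $A$ to $0$.

Suppose we have coins of values $1,\frac12,\frac14,\ldots$. By binary expansion, each dyadic rational $a\geq0$ can be paid in exactly one way without repeating a coin smaller than $1$. Call this the {\em pile} of $a$. For $a>0$, let $\eps(a)$ be the smallest coin in the pile. It is $1$ when $a$ is an integer, and $2^{-j}$ when $a=m/2^j$ with $m$ odd and $j\geq1$. The definition of a positive number now reads
$$a^L=a-\eps(a), \qquad a^R=a+\eps(a),$$
where $a^R$ exists exactly when $\eps(a)<1$. So {\em Left discards the smallest coin and Right doubles it}. From $1+\frac14+\frac18$, for example, Left moves to $1+\frac14$ and Right moves to $1+\frac14+\frac14=1+\frac12$.

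\begin{lem}\label{coins}
If $a\geq 0$ then $l(\bs a)$ is the number of coins in the pile of $a$. If $a^R$ exists, then $l(\bs a^R)\leq l(\bs a)$.
\end{lem}

\begin{proof}
Each Left move removes one coin. After Right doubles a coin, we obtain the pile of $a^R$ by merging pairs of equal coins smaller than $1$, and merging does not increase the number of coins.
\end{proof}

\begin{defn}
A {\em positive component} is a positive number or a non-zero dead right end, and a {\em negative component} is the conjugate of a positive one. Let $\cC$ be the set of all finite sums of components, including $0$. The {\em weight} $w$ is given by $w(A)=l(A)$ and $w(\ol A)=-l(A)$ for a positive component $A$, and is extended to sums by addition.\footnote{Formally, a sum comes with its list of components. Lemma \ref{outcome} will show that the list does not matter, since $-w(G)$ is the only integer $n$ with $o^-(G+\bs n)=\cN^-$.}
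\end{defn}

Thus $\cC$ is the closure of the numbers and dead ends together, and $w(\bs n)=n$ for every integer $n$. A positive component has positive weight and has the following two properties.
\begin{enumerate}
\item[(i)] A Left move leaves a positive component or $0$. Some Left move lowers the weight by one, and none lowers it by more.
\item[(ii)] A Right move leaves a positive component and does not raise the weight.
\end{enumerate}
Property (i) follows from the definition of left-length. Property (ii) is vacuous for dead right ends, and for numbers it follows from $a^R>a$ and Lemma \ref{coins}. Negative components have the mirror-image properties.

\section{The monoid of numbers and dead ends}
We first show that the weight of a sum decides its outcome.

\begin{lem}\label{outcome}
If $G\in\cC$ then
$$o^-(G)=\begin{cases}
\cL^- & \text{if } w(G)<0,\\
\cN^- & \text{if } w(G)=0,\\
\cR^- & \text{if } w(G)>0.
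\end{cases}$$
\end{lem}

\begin{proof}
{\em If $w\leq 0$ and Left has a move, then she can move to $w<0$.} Indeed, if there is a positive component, she lowers its weight by one. Otherwise any move of hers leaves a non-empty sum of negative components, by the mirror image of (ii).

{\em If $w<0$, then Right has a move, and all his moves lead to $w\leq0$.} Indeed, there is a negative component for him to move in. By (ii) and the mirror image of (i), no move of his raises the weight by more than one.

So Left, moving first when $w(G)\leq0$ or second when $w(G)<0$, can ensure that Right always has a move on his turn. Play must then stop on her turn, and she wins. By symmetry, Right wins moving first when $w(G)\geq 0$ and moving second when $w(G)>0$.
\end{proof}

The main theorem (Theorems 11 and 16 of \cite{MR}) follows.

\begin{thm}\label{monoid}
Let $\cU$ be the closure of the integers, of the numbers, or of the dead ends, or let $\cU=\cC$. For $G,H\in\cU$,
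$$G\geqq H \ (\mathrm{mod}\ \cU) \iff w(G)\leq w(H).$$
Consequently the map $G\mapsto\alpha^{w(G)}$ gives
$$\mathscr{M}_\cU=\langle \alpha,\alpha^{-1}\mid \alpha\cdot\alpha^{-1}=1\rangle\cong(\mathbb{Z},+),$$
with $\cN^-=\{1\}$, $\cL^-=\{\alpha^{n}: n<0\}$, $\cR^-=\{\alpha^n: n>0\}$ and $\cP^-=\emptyset$.
\end{thm}

\begin{proof}
If $w(G)\leq w(H)$, then $w(G+X)\leq w(H+X)$ for all $X\in\cU$, so $o^-(G+X)\geq o^-(H+X)$ by Lemma \ref{outcome}. If $w(G)>w(H)$, let $n=-w(H)$. Then $G+\bs n$ has outcome $\cR^-$ and $H+\bs n$ has outcome $\cN^-$, so $G\not\geqq H$. Hence two games of $\cU$ are equivalent exactly when their weights agree. The weight is additive and takes every integer value, and Lemma \ref{outcome} gives the outcomes.
\end{proof}

In particular, a positive number $\bs a$ is equivalent among sums of numbers to the integer $l(\bs a)$. By Lemma \ref{coins}, this is $\lfloor a\rfloor$ plus the number of ones after the binary point of $a$.

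\section{Numbers in the dead-ending universe}
\subsection{Invertibility.}
To pass from $\cC$ to $\cE$ we use the following lemma. Its argument is the familiar one behind Lemma 4 of \cite{MR} and the easy direction of the comparison theorem of Larsson, Nowakowski and Santos \cite{LNS}. Because Lemma \ref{outcome} already allows dead ends as summands, the case of an end takes no further work.

\begin{lem}\label{reply}
Let $S\subseteq\cC$ be a set of games of weight at most $0$. Suppose that, for each $G\in S$, every Right option of $G$ has a Left option in $S$. Then $G\geqq0$ (mod $\cE$) for all $G\in S$.
\end{lem}

\begin{proof}
Let $G\in S$ and $X\in\cE$. We show, by induction on the height of the game tree of $G+X$, that if Left wins $X$ moving first (second) then she wins $G+X$ moving first (second).

Suppose she wins $X$ moving first. If $X$ is a left end, then it is dead, so $G+X$ lies in $\cC$ and has weight at most $0$, and she wins by Lemma \ref{outcome}. Otherwise she has a winning move $X^L$, and moving to $G+X^L$ wins by induction.

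Suppose she wins $X$ moving second. Then Right has a move in $X$, and hence in $G+X$. If he moves to $G+X^R$, she wins by induction. If he moves to $G^R+X$, she replies to $G^{RL}+X$ with $G^{RL}\in S$, and again wins by induction.
\end{proof}

The next theorem contains Theorems 6 and 18 of \cite{MR}.

\begin{thm}\label{inverse}
If $G$ is a number, a dead end, or any other game of $\cC$, then $G+\ol G\equiv 0$ (mod $\cE$).
\end{thm}

\begin{proof}
The games $H+\ol H$ with $H\in\cC$ have weight $0$, and Left can return to this set after any Right move by copying it in the other summand. So $G+\ol G\geqq 0$ by Lemma \ref{reply}. Conjugating both sides gives the reverse inequality.
\end{proof}

\subsection{The partial order.}
By Theorem \ref{inverse}, the inequalities $\bs a\geqq\bs b$ and $\bs a+\ol{\bs b}\geqq0$ are equivalent modulo $\cE$. The next lemma gives a sufficient condition for the latter.

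\begin{lem}\label{sufficient}
If $a\geq b\geq 0$ and $l(\bs a)\leq l(\bs b)$, then $\bs a+\ol{\bs b}\geqq 0$ (mod $\cE$).
\end{lem}

\begin{proof}
We apply Lemma \ref{reply} to the set $S$ of all such games $\bs a+\ol{\bs b}$, which have weight at most $0$. A Right move replaces $a$ by $a^R$ or $b$ by $b^L$. By Lemma \ref{coins}, either move leaves a game $\bs p+\ol{\bs q}$ with
$$p>q\geq0 \qquad\text{and}\qquad l(\bs p)\leq l(\bs q)+1.$$
If $p^L\geq q$, Left moves to $\bs p^L+\ol{\bs q}$, which is in $S$.

Otherwise $q$ lies strictly between $p^L$ and $p$, which are consecutive multiples of $\eps(p)$. Hence $\eps(q)<\eps(p)\leq 1$, so $q^R$ exists. As $p$ and $q$ are both multiples of $\eps(q)$, we have $q^R\leq p$. Thus either $q^R=p$, or $0<q^R-p^L<\eps(p)$ and the pile of $q^R$ consists of the pile of $p^L$ and at least one smaller coin. In both cases $l(\bs q^R)\geq l(\bs p)$. Left moves to $\bs p+\ol{\bs q^R}$, which is in $S$.
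\end{proof}

For the converse, Milley and Renault quote the theorem of Dorbec, Renault, Siegel and Sopena \cite{DRSS} that inequality modulo $\cE$ implies inequality in normal play. The case we need can be seen directly, by adding a game in which whoever moves loses. (Huntemann, Maciosowski and Milley \cite{HMM} also build test games with integers as options.)

\begin{lem}\label{necessary}
If $G\in\cC$ and $G\geqq0$ (mod $\cE$), then $w(G)\leq0$, and Left wins $G$ moving second under normal play.
\end{lem}

\begin{proof}
We have $o^-(G)\geq o^-(0)=\cN^-$, so $w(G)\leq 0$ by Lemma \ref{outcome}.

Choose an integer $n>0$ with $w(G')+n>0$ for every follower $G'$ of $G$, and let $T=\{\bs n\mid\ol{\bs n}\}\in\cE$. Under mis\`ere play Left wins $T$ moving second, so she also wins $G+T$ moving second. Suppose that Right wins $G$ moving first under normal play, and let him use that strategy in $G+T$. It gives him an answer to every Left move in $G$, so Left must eventually move in $T$. This leaves some $G'+\bs n$, which Right wins by Lemma \ref{outcome}, a contradiction.
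\end{proof}

We can now state the whole order without distinguishing signs.

\begin{thm}\label{order}
For all dyadic rationals $a$ and $b$,
$$\bs a\geqq\bs b \ (\mathrm{mod}\ \cE) \iff a\geq b \ \text{ and } \ w(\bs a)\leq w(\bs b).$$
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{necessary}, applied to $\bs a+\ol{\bs b}$. Suppose they hold. If $b\geq 0$, then Lemma \ref{sufficient} gives $\bs a+\ol{\bs b}\geqq0$. If $b<0$, then $w(\bs a)\leq w(\bs b)<0$ forces $a<0$. Lemma \ref{sufficient}, applied to $-b\geq -a>0$, then gives the same inequality.
\end{proof}

It follows that distinct numbers are never equivalent modulo $\cE$, that distinct integers are incomparable, and that numbers of different signs are incomparable. Strict inequality holds exactly when $a>b>0$ and $l(\bs a)\leq l(\bs b)$, or when $b<a<0$ and $l(\ol{\bs b})\leq l(\ol{\bs a})$. These are results 9, 20 and 23--25 of \cite{MR}.\footnote{The summary in Theorem 25 of the arXiv version prints $0<a<b$, where Theorem 23 and Corollary 24 show that $0<b<a$ is intended.}

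\section{Future directions}
By Lemma \ref{necessary}, any sum of numbers with $G\geqq0$ (mod $\cE$) has non-negative value and non-positive weight. These conditions suffice for two summands, but not in general. Consider
$$G=\bs{1/2}+\bs{1/2}+\ol{\bs{3/4}}+\ol{\bs{1/4}},$$
which has value $0$ and weight $-1$. If Right removes the last summand, Left can move only to $\bs{1/2}+\ol{\bs{3/4}}$, of negative value, or to $\bs{1/2}+\bs{1/2}+\ol{\bs 1}$, of positive weight. By \cite[Theorem 4]{LNS}, the inequality $G\geqq0$ (mod $\cE$) requires every $G^R$ to have a Left option $G^{RL}\geqq 0$, so it fails here. Can the order of arbitrary sums of numbers modulo $\cE$ be read from their piles of coins?

\end{document}
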